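\documentclass[prd,amsmath,amssymb,showpacs,showkeys,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lg}{Lg}
\newcommand{\ip}[2]{{\langle #1\mid #2\rangle}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}

\begin{document}
\title{Sharp quantum energy inequalities in two dimensions, with and without mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fewster extended Flanagan's quantum energy inequality (QEI) for the massless
scalar field to all two-dimensional globally hyperbolic spacetimes, using a
partition of unity. We obtain explicit absolute QEIs on these spacetimes for
fields of any mass, with Flanagan's optimal coefficient in the leading term.
At short sampling times a mass strictly tightens the inequality, and our bound
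differs from the best possible one only by terms which vanish with the sampling
time. For the massless field we find the best possible bound exactly, for all
sampling times and both spatial topologies.
\end{abstract}
\pacs{04.62.+v}
\keywords{Energy conditions, Quantum inequalities}
\maketitle

The energy density of a classical minimally coupled scalar field is a sum of
squares. Renormalisation destroys this property, and the expected energy density
at a point can be made as negative as one wishes. What survives, as Ford first
recognised~\cite{Ford78}, is a state-independent lower bound on suitable
averages, known as a quantum energy inequality (QEI). Let $\gamma$ be a smooth
timelike curve with proper time $\tau$, velocity $u^a$ and acceleration $a^a$,
and write $\rho_\omega=\langle T_{ab}\rangle_\omega u^au^b$ for the energy
density along it in a Hadamard state $\omega$. For the massless field on a
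two-dimensional spacetime globally conformal to Minkowski space,
Flanagan~\cite{Flanagan97,Flanagan02} (see also Vollick~\cite{Vollick00}) proved
that $\int G\rho_\omega\,d\tau\ge-\cF[G]$, where
\begin{equation}
\cF[G]=\frac{1}{24\pi}\int\left(\frac{G'^2}{G}+G\,(a^aa_a+R)\right)d\tau\,.
\label{eq:F}
\end{equation}
Here the sampling function $G$ is smooth, nonnegative and compactly supported,
$G'^2/G$ is read as zero where $G$ vanishes, and $u^au_a=-1$.

Arguments against macroscopic wormholes and warp drives~\cite{FRworm,PFwarp}
apply flat spacetime QEIs in curved spacetimes, on the grounds that curvature
should matter little if the sampling time is short. Fewster~\cite{Fewster04}
justified this `usual assumption' for the massless field in two dimensions, after
extending Flanagan's inequality to every globally hyperbolic spacetime. His
extension depends on an arbitrary partition of unity, which in general weakens
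the bound, and the case of massive fields was left open.

Subsequent work has produced sharp QEIs for unitary conformal field theories in
two-dimensional Minkowski space~\cite{FH}, a locally covariant formulation of
Flanagan's bound~\cite{FP06}, and an absolute QEI for massive fields in
four-dimensional curved spacetimes, expressed through the Hadamard
series~\cite{FS}. The last has been evaluated, for zero mass, to first order in
the curvature~\cite{KO}; for recent refinements of the general worldline bound
of~\cite{AGWQI} see~\cite{FLF}. As far as we know, however, no worldline QEI for
a massive field has been shown to be sharp, even asymptotically. In
two-dimensional Minkowski space the standard result is that of Fewster and
Eveson~\cite{FE}, whose leading coefficient is $1/(16\pi)$ rather than
$1/(24\pi)$, and who could not exclude that a mass permits more negative energy.

Our main result applies to the field of mass $m>0$ on any two-dimensional
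globally hyperbolic spacetime $(M,g_{ab})$. Consider a segment
$0\le\tau\le\tau_0$ of $\gamma$ which no light ray meets twice. We will
associate with it a number $\Lambda\ge1$, which is close to $1$ if $\tau_0$ is
short on the scales set by acceleration and curvature. If
$\Lambda m^2\tau_0^2\le4$, and $G$ is supported in the segment and has unit
integral, then every Hadamard state obeys
\begin{multline}
\int G\rho_\omega\,d\tau\ge-\cF[G]\\
+\frac{m^2}{4\pi}\left(\int G\log\frac{G}{m}\,d\tau+\frac32-\cE\right),
\label{eq:main}
\end{multline}
where
\begin{equation}
\cE=\frac{\Lambda m^2\tau_0^2}{4}
\left[1+\frac{\Lambda}{8}+\log\left(1+\frac{6}{m^2\tau_0^2}\right)\right].
\label{eq:E}
\end{equation}
Apart from $\cE$, which vanishes as $\tau_0\to0$, every term in this bound is
optimal, in the sense of Eq.~\eqref{eq:sharp} below. We will also deduce a bound
valid for all masses and sampling times, Eq.~\eqref{eq:long}, and determine the
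optimal massless bound on every such spacetime.

The proof rests on three observations. The first is geometrical. A connected
two-dimensional globally hyperbolic spacetime is conformal to a causally convex
open subset of Minkowski space if its Cauchy surfaces are lines. If they are
circles, it is conformal to a causally convex open subset of the flat cylinder
containing a Cauchy surface. (These results, due to Finster and M\"uller and to
Monclair, are collected in Sec.~3 of~\cite{BGS}.) In the first case our
condition on light rays is automatic. In either case it implies that
$D=J^+(\gamma(0))\cap J^-(\gamma(\tau_0))$ is a full rectangle in null
coordinates, with a causally convex neighbourhood of the same form. Labelling
each ray by the proper time at which it meets $\gamma$, we obtain radar
coordinates in which $D=[0,\tau_0]^2$, $\gamma$ is the line $u=v=\tau$, and
\begin{equation}
ds^2=-e^{2\sigma}du\,dv\,,\qquad \sigma|_\gamma=0\,.
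\end{equation}
We define $\Lambda=\max_De^{2\sigma}$.

Denoting partial derivatives of $\sigma$ by subscripts, we have
$R=8e^{-2\sigma}\sigma_{uv}$, while $\sigma_v=-\sigma_u=a/2$ on $\gamma$, with
$a^2=a^aa_a$. Hence
\begin{equation}
2\sigma(u,v)=\int_u^va\,d\tau-\frac14\iint Re^{2\sigma}\,du'dv'\,,
\end{equation}
where the double integral extends over the triangle bounded by $\gamma$ and the
two rays through $(u,v)$. If $|a|\le a_0$ on the segment and $R\ge-R_0$ in $D$,
with $R_0\ge0$, it follows that
\begin{equation}
\log\Lambda\le a_0\tau_0+\tfrac18R_0\Lambda\tau_0^2\,.
\label{eq:Lambda}
\end{equation}
Thus $\Lambda=1$ for geodesics in regions where $R\ge0$. In general, continuity
in $\tau_0$ shows that $\Lambda<2$ whenever $a_0\tau_0+R_0\tau_0^2/4<\log2$.

The second observation is that the singular part of the two-point function is
given on $D$ by a convergent series which is easy to estimate. The field equation
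is $(\partial_u\partial_v+P)\phi=0$ with $P=m^2e^{2\sigma}/4$. Let $K(x,x')$ be
its Riemann function, i.e., the smooth symmetric bisolution equal to $1$ when
$\Delta u=u-u'$ or $\Delta v=v-v'$ vanishes. For $x\in J^+(x')$ we have
$K=\sum_{n\ge0}(-1)^nK_n$, where $K_n$ is the integral of
$P(y_1)\cdots P(y_n)$ over causally ordered chains from $x'$ to $x$. Put
$\bar P=\Lambda m^2/4$. As $\bar P\tau_0^2\le1$, the $K_n$ decrease with $n$, so
$0\le K\le1$ for such pairs. Integrating the field equation once gives
\begin{equation}
\begin{split}
K_u&=-\int_{v'}^vP(u,z)K((u,z),x')\,dz\,,\\
K_{u'}&=\int_{v'}^vP(u',z)K(x,(u',z))\,dz\,,
\end{split}
\label{eq:Kder}
\end{equation}
and likewise with $u$ and $v$ exchanged. Differentiating the first formula and
substituting from the others, we find $|K_{uu'}|\le\bar P^2\Delta v^2/2$ and
$K_{uv'}\le\bar P$. Therefore, for points of $\gamma$ with
$\Delta\tau=\tau-\tau'>0$, and writing $Y=K_{uu'}+K_{vv'}$,
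\begin{equation}
\begin{gathered}
-\partial_\tau K\le2\bar P\Delta\tau\,,\qquad
\partial_\tau\partial_{\tau'}K\le2\bar P\,,\\
|Y|\le\bar P^2\Delta\tau^2\,.
\end{gathered}
\label{eq:Kest}
\end{equation}

Now write $\Lg z=\log i(z-i0)=\log|z|+\frac{i\pi}{2}\sgn z$ and set
\begin{equation}
H=-\frac{K}{4\pi}\left(\Lg(c\Delta u)+\Lg(c\Delta v)\right),
\end{equation}
where $c=me^{\gamma_E}/2$ and $\gamma_E$ is Euler's constant. (If $m=0$, any
$c>0$ will do.) The antisymmetric part of $H$ is that prescribed by the
commutation relations. If $W$ is the two-point function of a Hadamard state, then
$w=W-H$ is therefore real and symmetric. It is also smooth: the wave-front sets
of both $W$~\cite{Radzikowski} and $H$ have positive frequency in the first
argument and negative frequency in the second, and no nonempty set of this kind
is symmetric. Let $\Phi$, $t_u$ and $t_v$ be the coincidence limits of $w$,
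$\partial_u\partial_{u'}w$ and $\partial_v\partial_{v'}w$. Since
$4\pi(\partial_u\partial_v+P)w=K_u/\Delta v+K_v/\Delta u$, differentiation in
$u'$ and Eq.~\eqref{eq:Kder} give
\begin{equation}
\partial_vt_u=-P\,\partial_u\Phi-\frac{1}{4\pi}\partial_uP\,,
\label{eq:cons}
\end{equation}
an identity which holds for any smooth $P$.

The renormalised stress-energy tensor is
\begin{equation}
\begin{split}
\langle T_{uu}\rangle_\omega&=t_u+\frac{\sigma_{uu}-\sigma_u^2}{12\pi}\,,\\
\langle T_{uv}\rangle_\omega&=P\left(\Phi+\frac{\sigma}{2\pi}\right)
-\frac{\sigma_{uv}}{12\pi}\,,
\end{split}
\end{equation}
and similarly for $T_{vv}$. Indeed, $T_{uu}$ may be computed by splitting points
along $v=v'$, where $K=1$, so the correction needed to pass from $H$ to the
covariant parametrix is the familiar massless one~\cite{DFU}. Conservation and
Eq.~\eqref{eq:cons} then fix $T_{uv}$, up to a constant multiple of the metric.
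Our choice of $c$ makes $w=O(\Delta u\Delta v)$ in the Minkowski vacuum, whose
stress-energy tensor therefore vanishes, as is conventional. On $\gamma$ we have
$\sigma_{uu}+\sigma_{vv}=-2\sigma_{uv}$, and so
\begin{equation}
\rho_\omega=t_u+t_v+\beta\Phi-\frac{a^2+R}{24\pi}\,,\qquad\beta=\frac{m^2}{2}\,.
\label{eq:rho}
\end{equation}

Our third observation concerns the way in which Eq.~\eqref{eq:rho} is written as
a sum of squares. We follow the strategy of~\cite{FE,AGWQI}, but separate
frequencies with respect to Flanagan's variable $\int d\tau/G$. The additional
step is to regard $\int G\Phi\,d\tau$ as an average of point values $\Phi(\tau_*)$.
Each of these acts as a $\delta$-function potential, whose scattering modes are
known explicitly. Accordingly, fix $\epsilon>0$ and $\tau_*$ with $G(\tau_*)>0$,
and put
\begin{equation}
G_\epsilon=G+\epsilon\,,\quad\chi=\frac{G}{G_\epsilon}\,,\quad
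s(\tau)=\int_{\tau_*}^\tau\frac{d\tau'}{G_\epsilon(\tau')}\,,
\end{equation}
and $\chi_*=\chi(\tau_*)$. For functions $f$ on $\gamma$, define
\begin{align}
\cA_k(f)&=\frac{\int(k-i\beta\sgn s)e^{iks}\chi f'\,d\tau-2i\beta\chi_*f(\tau_*)}
{\sqrt{k^2+\beta^2}}\,,\nonumber\\
\cB_k(f)&=\int e^{iks}\chi f\,d\tau\,.
\end{align}
Then $\int_{\mathbb R}|\cB_k(f)|^2dk/2\pi=\int\chi^2G_\epsilon|f|^2d\tau$, and
\begin{equation}
\int_{\mathbb R}|\cA_k(f)|^2\frac{dk}{2\pi}
=\int\chi^2G_\epsilon|f'|^2d\tau+2\beta\chi_*^2|f(\tau_*)|^2.
\label{eq:Planch}
\end{equation}
To see this, note that up to a $k$-dependent phase $\cA_k(f)$ equals
\[
\hat f_-(k)+\frac{k-i\beta}{k+i\beta}\hat f_+(k)
-\frac{2i\beta\chi_*f(\tau_*)}{k+i\beta}\,,
\]
where $\hat f_\pm$ are the Fourier transforms of $\chi\,df/ds$ restricted to
$\pm s>0$. The last two terms belong to the Hardy space of the upper half-plane,
to which the first is orthogonal. They are orthogonal to each other because the
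second vanishes at $k=i\beta$, while the third is proportional to the reproducing
kernel at that point.

For a kernel $X(x,x')$, and with $\partial_n=\partial_v-\partial_u$, let
\begin{multline}
\cQ[X]=\lim_{\eta\to0^+}\int_0^\infty\frac{dk}{2\pi}\,e^{-\eta k}
\Bigl\{X(\overline{\cA}_k,\cA_k)\\
+(\partial_n\partial_{n'}X)(\overline{\cB}_k,\cB_k)\Bigr\}\,,
\end{multline}
all kernels being pulled back to $\gamma\times\gamma$. If $X=W$, the braces are
nonnegative, because the pull-backs exist and are of positive
type~\cite{AGWQI}.\footnote{On integrating by parts the point term in $\cA_k$
cancels, so $\cA_k$ is integration against a bounded function of compact support.
Positivity extends to such functions because the pull-back of $W$ has only a
logarithmic singularity.} Hence $\cQ[w]\ge-\cQ[H]$. Since $w$ is smooth and
symmetric, we may extend its $k$-integral to the whole line and use the polarised
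forms of the two Plancherel identities, obtaining
\begin{equation}
\cQ[w]=\int\chi^2G_\epsilon(t_u+t_v)\,d\tau+\beta\chi_*^2\Phi(\tau_*)\,.
\label{eq:Qw}
\end{equation}

It remains to evaluate $\cQ[H]$ as $\epsilon\to0$. We write $H=H_0+H_1+H_2$,
where
\begin{equation}
\begin{split}
H_0&=-\frac{1}{4\pi}\Lg(s(u)-s(u'))+(u\to v)\,,\\
H_1&=\frac{1}{4\pi}\log\frac{s(u)-s(u')}{c\Delta u}+(u\to v)\,,
\end{split}
\end{equation}
and $H_2=(K-1)(H_0+H_1)$. The kernel $H_1$ is smooth and symmetric, so the
analogue of Eq.~\eqref{eq:Qw} applies to it. The coincidence limit of
$\partial_u\partial_{u'}H_1$ is $\{s,u\}/24\pi$, where the Schwarzian derivative
is $\{s,\tau\}=G'^2/(2G_\epsilon^2)-G''/G_\epsilon$. As $G'^2/G$ is bounded for
any sampling function, and $G''$ integrates to zero over the set where $G>0$,
dominated convergence gives
\begin{equation}
\cQ[H_1]\to\frac{1}{24\pi}\int\frac{G'^2}{G}d\tau
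-\frac{\beta}{2\pi}\log(cG(\tau_*))\,.
\label{eq:Q1}
\end{equation}

On $\gamma\times\gamma$, with $\Delta s=s(\tau)-s(\tau')$, we have
\begin{equation}
2\pi H_0=\lim_{\delta\to0^+}\left(\int_\delta^\infty e^{-ip\Delta s}\frac{dp}{p}
+\log\delta+\gamma_E\right)
\label{eq:H0}
\end{equation}
and $\partial_n\partial_{n'}H_0=\partial_\tau\partial_{\tau'}H_0$. The $\cB_k$
term therefore contributes $\|\chi_s\|^2/8\pi$, where $\chi_s=d\chi/ds$ and
\begin{equation}
\|\chi_s\|^2=\int\chi_s^2\,ds=\int\frac{\epsilon^2G'^2}{G_\epsilon^3}d\tau\to0\,.
\end{equation}
For the other term, an integration by parts gives
\begin{equation}
\cA_k(e^{ips})=-\frac{2i\beta\chi_*k}{(k+p)\sqrt{k^2+\beta^2}}
+\frac{p\,\Xi_{k,p}}{k+p}\,.
\end{equation}
Here $|\Xi_{k,p}|\le\Xi(k+p)$, where $\Xi^2$ is the sum of the squared moduli of
the Fourier transforms of $\chi_s$ and $\chi_s\sgn s$. The contribution of
$\Xi_{k,p}$ to $\iint|\cA_k(e^{ips})|^2dk\,dp/p$ is at most
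\[
\int_0^\infty\left(\frac{\Xi(\xi)^2}{2}
+4\beta\,\Xi(\xi)\frac{\sqrt{\xi^2+\beta^2}-\beta}{\xi^2}\right)d\xi
\]
in magnitude, which tends to zero with $\|\chi_s\|$ by the Cauchy--Schwarz
inequality. In the remaining contribution we use
$\int_\delta^\infty k^2dp/(p(k+p)^2)=\log(k/\delta)-1+o(1)$, and find
\begin{multline}
\cQ[H_0]\to\frac{\beta^2}{\pi^2}\int_0^\infty
\frac{\log k-1+\gamma_E}{k^2+\beta^2}\,dk\\
=\frac{\beta}{2\pi}(\log\beta-1+\gamma_E)\,.
\label{eq:Q0}
\end{multline}

The pull-back of $H_2$ is $C^1$, vanishes on the diagonal, and has locally
integrable second derivatives. Its real part is symmetric and its imaginary part
is $-\frac14(K-1)\sgn\Delta\tau$. Moreover, on $\gamma\times\gamma$,
\begin{equation}
(\partial_\tau\partial_{\tau'}+\partial_n\partial_{n'})H_2
=-\frac{Z+2Y\Lg(c\Delta\tau)}{2\pi}\,,
\label{eq:H2}
\end{equation}
where $Z=(\partial_{\tau'}K-\partial_\tau K)/\Delta\tau+2(K-1)/\Delta\tau^2$ is
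smooth and symmetric, and equals $m^2/2$ on the diagonal. We may now perform the
$k$-integral first. If $\cA_k(f)$ were simply $\cB_k(f')$, it would pair
Eq.~\eqref{eq:H2} with $\chi\tilde\chi/(2\pi i(\Delta s-i0))$, where
$\tilde\chi=\chi(\tau')$. There are two corrections to this. One arises when
$\tau$ and $\tau'$ lie on opposite sides of $\tau_*$, from the factor
$(k+i\beta)/(k-i\beta)=1+2i\beta/(k-i\beta)$ or its conjugate. The other comes
from the cross terms with the point value in $\cA_k$. Both are expressed through
\begin{equation}
q(s)=\int_0^\infty\frac{2\beta e^{-iks}\,dk}{k-i\beta\sgn s}
=\int_0^\infty\frac{2\beta e^{-\lambda|s|}\,d\lambda}{\lambda+\beta}\,.
\end{equation}
The regulator replaces $|s|$ by $|s|\mp i\eta$ in the last integral, and may be
removed by dominated convergence. The real part of $H_2$ drops out of the
corrections, and $Y\log|c\Delta\tau|$ drops out of the main term, by symmetry.
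The result is
\begin{widetext}
\begin{multline}
\cQ[H_2]=-\frac{m^2}{8\pi}\int\chi^2G_\epsilon\,d\tau
-\frac{1}{4\pi}\iint\frac{\chi\tilde\chi\,Y}{|\Delta s|}\,d\tau\,d\tau'
+\frac{1}{4\pi}\iint_{\tau'<\tau_*<\tau}\chi\tilde\chi\,q(\Delta s)\,
\partial_\tau\partial_{\tau'}K\,d\tau\,d\tau'\\
-\frac{\chi_*}{4\pi}\int\chi\,q(s)\sgn(\tau-\tau_*)\,
\partial_\tau K(\tau,\tau_*)\,d\tau\,.
\label{eq:Q2exact}
\end{multline}
\end{widetext}

The last three terms can be estimated without reference to the shape of $G$,
because the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\Delta\tau^2}{|\Delta s|}\le\left|\int_{\tau'}^\tau G_\epsilon\right|
\le1+\epsilon\tau_0\,.
\label{eq:CS}
\end{equation}
By Eq.~\eqref{eq:Kest} and the first of these inequalities, the term in $Y$ is at
most
\[
\frac{\bar P^2}{4\pi}\int_0^{\tau_0}2\tau(\tau_0-\tau)G_\epsilon\,d\tau
\le\frac{\bar P^2\tau_0^2}{8\pi}(1+\epsilon\tau_0)\,.
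\]
Next, $q(s)\le2\beta\log(1+1/(\beta|s|))$ by the standard bound
$e^zE_1(z)<\log(1+1/z)$ on the exponential integral (Eq.~5.1.20 of~\cite{AS}). In
the limit $\epsilon\to0$ we may therefore replace $q$ by
$\bar q(\ell)=m^2\log(1+2/(m\ell)^2)$, where $\ell$ is the proper time separating
the two points. The two terms in $q$ are then bounded by
\begin{multline}
\frac{\bar P}{2\pi}\biggl(\iint_{\tau'<\tau_*<\tau}\bar q(\Delta\tau)\,d\tau\,d\tau'\\
+\int|\tau-\tau_*|\,\bar q(|\tau-\tau_*|)\,d\tau\biggr).
\end{multline}
The quantity in parentheses has the form $\int n(\ell)\bar q(\ell)\,d\ell$, with
$0\le n(\ell)\le3\ell$ and $\int n\,d\ell=\tau_0^2/2$. As $\bar q$ is decreasing,
it is at most
\[
3\int_0^{\tau_0/\sqrt3}\ell\bar q\,d\ell
\le\frac{m^2\tau_0^2}{2}\left[1+\log\left(1+\frac{6}{m^2\tau_0^2}\right)\right].
\]
Altogether,
\begin{equation}
\limsup_{\epsilon\to0}\cQ[H_2]\le\frac{m^2}{4\pi}\left(\cE-\frac12\right).
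\label{eq:Q2}
\end{equation}

Inserting Eqs.~\eqref{eq:Qw}, \eqref{eq:Q1}, \eqref{eq:Q0} and~\eqref{eq:Q2} in
$\cQ[w]\ge-\cQ[H]$, we arrive at
\begin{multline}
\int G(t_u+t_v)\,d\tau+\beta\Phi(\tau_*)\ge-\frac{1}{24\pi}\int\frac{G'^2}{G}d\tau\\
+\frac{m^2}{4\pi}\left(\log\frac{G(\tau_*)}{m}+\frac32-\cE\right).
\end{multline}
Multiplying by $G(\tau_*)$, integrating over $\tau_*$ and using
Eq.~\eqref{eq:rho}, we obtain Eq.~\eqref{eq:main}. For $m=0$ we have $\beta=0$
and $H_2=0$, and the argument gives Flanagan's inequality with no restriction on
$\Lambda$.

Two consequences follow quickly. First, suppose that $\Lambda m\tau_0\le1$. Since
$\log(1+y)\le\sqrt y$, we have $\cE\le\frac14+\frac1{32}+\frac{\sqrt6}{4}<1$,
while $\int G\log G\,d\tau\ge-\log\tau_0$ by Jensen's inequality. Thus
\begin{equation}
\int G\rho_\omega\,d\tau\ge-\cF[G]
+\frac{m^2}{4\pi}\left(\frac12+\log\frac{1}{m\tau_0}\right),
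\label{eq:short}
\end{equation}
and the massive field obeys Flanagan's inequality with a strictly positive
margin. In particular, the possibility left open in~\cite{FE} does not occur for
inertial sampling times up to $1/m$.

Second, let $m$ and $G$ be arbitrary. Choose $\tau_1$ so that every subsegment of
the sampled part of $\gamma$ with duration at most $\tau_1$ satisfies the light
ray condition and has $\Lambda m\tau_1\le1$; this is always possible, by
compactness. We use a continuous version of the partition of unity
in~\cite{Fewster04}. Take a real $\zeta\in C_0^\infty(0,\tau_1)$ with
$\int\zeta^2=1$, apply Flanagan's inequality, now known to hold, to
$G(\tau)\zeta(\tau-y)^2$, and integrate over $y$. The cross term in $\zeta\zeta'$
integrates to zero, so $G'^2/G$ is increased by $4G\int\zeta'^2$. The infimum of
$\int\zeta'^2$ is $\pi^2/\tau_1^2$, whence
\begin{equation}
\int G\rho_\omega\,d\tau\ge-\cF[G]-\frac{\pi}{6\tau_1^2}\int G\,d\tau\,.
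\label{eq:long}
\end{equation}

As an example, take the two-dimensional Kruskal spacetime of mass $M$ discussed
in~\cite{Fewster04}. Its Cauchy surfaces are lines and $R=4M/r^3>0$, so
$\Lambda=1$ on every timelike geodesic segment. A freely falling observer is
therefore subject to Eq.~\eqref{eq:short} whenever $m\tau_0\le1$, and to
Eq.~\eqref{eq:long} with $\tau_1=1/m$ in general. This remains so if the segment
crosses the horizon or ends close to the singularity. For $m=0$, Flanagan's
inequality holds along every timelike curve, with no partition of unity.

We now show that Eq.~\eqref{eq:main} is sharp at short sampling times. Fix the
spacetime, the curve and $m>0$. Let $G$ have unit integral, be positive precisely
on $(0,1)$, and be monotone near each endpoint, and put
$G_{\tau_0}(\tau)=G(\tau/\tau_0)/\tau_0$. We claim that, as $\tau_0\to0$,
\begin{multline}
\inf_\omega\int G_{\tau_0}\rho_\omega\,d\tau
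=-\frac{1}{24\pi\tau_0^2}\int\frac{G'^2}{G}-\frac{(a^2+R)|_{\gamma(0)}}{24\pi}\\
+\frac{m^2}{4\pi}\left(\log\frac{1}{m\tau_0}+\int G\log G+\frac32\right)+o(1)\,,
\label{eq:sharp}
\end{multline}
where the infimum is over all Hadamard states on $M$. Since $\Lambda\to1$,
Eq.~\eqref{eq:main} supplies one inequality. For the other we must construct
suitable states.

We begin with the massless field on Minkowski space, with space coordinate $y$
and null coordinates $U,V$. Let $b(y)$ be an even sampling function of unit
integral and put $\Omega^2=-\partial_y^2+|b\rangle\langle b|$. Consider the
quasifree state in which, at time zero, $\phi$ and $\dot\phi$ have covariances
$\frac12\Omega^{-1}$ and $\frac12\Omega$ and no symmetrised correlation. Write
its two-point function as $h-(\Lg\Delta U+\Lg\Delta V)/4\pi$. With
$\psi_\lambda=b*e^{-\lambda|y|}/(2\lambda)$ and
$d_\lambda=1+\ip{b}{\psi_\lambda}$, the resolvent of $\Omega^2$ is
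\[
(\Omega^2+\lambda^2)^{-1}(y,y')=\frac{e^{-\lambda|y-y'|}}{2\lambda}
-\frac{\psi_\lambda(y)\psi_\lambda(y')}{d_\lambda}\,.
\]
Using $\Omega^{-1}=\frac2\pi\int_0^\infty(\Omega^2+\lambda^2)^{-1}d\lambda$, we
find that the nonzero Cauchy data of $h$ are
\begin{align}
h&=\frac{\log2-\gamma_E}{2\pi}\nonumber\\
&\quad+\frac1\pi\int_0^\infty\left(\frac{1}{2\lambda(1+2\lambda)}
-\frac{\psi_\lambda(y)\psi_\lambda(y')}{d_\lambda}\right)d\lambda\,,\nonumber\\
\partial_t\partial_{t'}h&=\frac1\pi\int_0^\infty
\frac{\lambda^2\psi_\lambda(y)\psi_\lambda(y')}{d_\lambda}\,d\lambda\,.
\label{eq:h}
\end{align}
Locally in $C^\infty$, $\psi_\lambda=1/(2\lambda)+O(1)$ for small $\lambda$ and
$\psi_\lambda=O(\lambda^{-2})$ for large $\lambda$. Hence $h$ is smooth and the
state is Hadamard. Its energy density at time zero,
\begin{equation}
E(y)=\frac{1}{2\pi}\int_0^\infty
\frac{\lambda^2\psi_\lambda^2-\psi_\lambda'^2}{d_\lambda}\,d\lambda\,,
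\end{equation}
is even and compactly supported, and is shared equally between left- and
right-movers. By Fourier transformation,
$\int(\lambda^2\psi_\lambda^2-\psi_\lambda'^2)dy
=-\partial_\lambda(\lambda\ip{b}{\psi_\lambda})$, and
$\lambda\ip{b}{\psi_\lambda}$ decreases from $\frac12$ to $0$. It follows that
\begin{equation}
\int E\,dy\le\frac{1}{4\pi}\,,\qquad h_0\to\frac{\log2-\gamma_E}{2\pi}\,,
\label{eq:Eh}
\end{equation}
where $h_0$ is the value of $h$ with both points at the origin. The limit is
taken as the support of $b$ shrinks to zero, and follows from Eq.~\eqref{eq:h} by
dominated convergence.

To transfer this state to $M$, we adopt $\tau_0$ as the unit of length. Then
$m\to0$, $\sigma\to0$ in $C^1$ on bounded coordinate ranges, and we must work to
accuracy $o(m^2)$. Take $\epsilon=m^6$ and $\tau_*=\frac12$ in the definition of
$s$, fix $\nu>0$, and set
\begin{equation}
U=\Theta(m^2s(u))\,,\quad V=\Theta(m^2s(v))\,,
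\end{equation}
with $\Theta(z)=\nu\arctan(z/\nu)$, on a fixed square $[-N,1]^2$ to be chosen
shortly. If the Cauchy surfaces are lines, we extend $U$ and $V$ to increasing
functions of the global null coordinates and pull the state back. This gives a
Hadamard state of the massless field on $M$, whose associated quantities we mark
with a superscript $0$.\footnote{If the Cauchy surfaces are circles, we let $y$
range over a circle of large circumference $L$ and extend $U,V$ to a conformal
map into that cylinder. Only the restriction of $h$ to a bounded region is used
below, and this converges in $C^\infty$ to the kernel in the text as
$L\to\infty$. Indeed, for $\lambda\le1$ the periodic Green function,
$\psi_\lambda$ and $d_\lambda$ all equal $\coth(\lambda L/2)/(2\lambda)+O(1)$,
locally uniformly and uniformly in large $L$, so dominated convergence applies to
the resolvent integrals.} On the square,
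\begin{equation}
\begin{split}
t^0_u&=\tfrac12U'^2E(U)-\frac{\{U,u\}}{24\pi}\,,\\
\Phi^0&=h|_{x'=x}-\frac{1}{4\pi}\log\frac{U'V'}{c^2}\,,
\end{split}
\label{eq:state0}
\end{equation}
where $U'=dU/du$ and $V'=dV/dv$.

We need three elementary estimates. Since $G'^2/G$ is bounded, so is the
$s$-derivative of $G_\epsilon^{-1/2}$. Hence $1-\chi=O(m^6(1+|s|)^2)$, and
$\chi\to1$ at each fixed $z=m^2s$. Monotonicity near the endpoints shows that
$G|s|$ is bounded uniformly in $m$. It also allows us to use $G$ as integration
variable there, giving
\[
2\int G\{s,\tau\}d\tau=\int\frac{G'^2}{G}\left(1-\frac{\epsilon^2}{G_\epsilon^2}\right)d\tau
=\int\frac{G'^2}{G}d\tau+O(\sqrt\epsilon)\,.
\]
Using these facts, the chain rule for the Schwarzian derivative, and
$\int\{\Theta,z\}dz=-\pi/\nu$, we obtain
\begin{multline}
\int G(t^0_u+t^0_v+\beta\Phi^0)\,d\tau=-\frac{1}{24\pi}\int\frac{G'^2}{G}d\tau\\
+m^2\biggl(\int\Theta'^2E(\Theta)\,dz+\frac{1}{12\nu}+\frac{h_0}{2}\\
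+\frac{1}{4\pi}\int G\log\frac{cG}{m^2}\,d\tau\biggr)+o(m^2)\,.
\label{eq:trial0}
\end{multline}

We next switch on the mass. Fix a Cauchy temporal function vanishing at
$\gamma(0)$, and multiply $P$ by a smooth function of it which rises from $0$ to
$1$ between the values $-2$ and $-1$ (in units of $\tau_0$). Evolving our state
from the past with the modified field equation preserves the Hadamard property.
The result agrees, near $D$, with a Hadamard state $\omega$ of the field of
constant mass on $M$, by the deformation argument of~\cite{FNW}. For a suitable
$N$ independent of small $\tau_0$, the part of $J^-(D)$ in which $P\neq0$ lies
within our square and away from its past edges, and $P=O(m^2)$ in $C^1$ there.
The field is
\[
\phi(x)=\phi^0(x)-\int_{J^-(x)}K(x,x')P(x')\phi^0(x')\,du'dv'\,.
\]
Now $U'$ and $V'$ are bounded above and below by powers of $m$, so the integral
of $|W^0|$ over one argument is $O(|\log m|)$, uniformly in the other. Thus
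$W-W^0$ is continuous and $O(m^2|\log m|)$. As $H-H^0=(K-1)H^0$ vanishes on the
diagonal, we have $\Phi=\Phi^0+O(m^2|\log m|)$ uniformly on the square.

The change in $t_u$ is found from Eq.~\eqref{eq:cons}:
\[
\int G(t_u-t_u^0)\,d\tau=-\int_0^1\!du\int_{-N}^u\!dv\,
G\left(P\partial_u\Phi+\frac{\partial_uP}{4\pi}\right).
\]
An integration by parts in $u$ shows that $\Phi$ may be replaced by $\Phi^0$ with
error $O(m^4|\log m|)$. Since $U$ and $V$ have bounded range,
Eq.~\eqref{eq:state0} gives $G\partial_u\Phi^0=\chi G'/4\pi+O(m^2)$. To accuracy
$o(m^2)$ the integrand is therefore $\partial_u(GP)/4\pi$, and
\begin{equation}
\int G(t_u-t_u^0)\,d\tau=\frac{m^2}{16\pi}+o(m^2)\,.
\end{equation}
The same holds for $t_v$. We add both changes to Eq.~\eqref{eq:trial0} and let
$\tau_0\to0$. We then let $\nu\to\infty$, so that
$\int\Theta'^2E(\Theta)dz\to\int E\,dy$, and finally shrink the support of $b$.
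By Eq.~\eqref{eq:Eh}, the coefficient of $m^2/4\pi$ is brought arbitrarily close
to, or below, $\frac32+\int G\log(G/m)\,d\tau$. Restoring units, we have proved
Eq.~\eqref{eq:sharp}.

For the massless field the optimal bound can be found at all sampling times. If
the Cauchy surfaces are lines it is $-\cF[G]$, for every $\gamma$ and $G$. The
inequality was obtained above. Equality is approached by pulling back any
Minkowski Hadamard state under $(u,v)\mapsto(\lambda s(u),\lambda s(v))$ and
letting $\lambda\to0$ and then $\epsilon\to0$, essentially as
in~\cite{Flanagan97}. If the Cauchy surfaces are circles, a light ray may be
sampled many times. Let $U$ and $V$ be future-increasing null coordinates on the
cylinder, each regarded as a coordinate on the circle of rays which it labels,
and define
\begin{equation}
F_U(U)=\sum_{\tau:\,U(\gamma(\tau))=U}G(\tau)\frac{dU}{d\tau}
\end{equation}
and similarly $F_V$. Then
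\begin{equation}
\inf_\omega\int G\rho_\omega\,d\tau=-\int\frac{G(a^2+R)}{24\pi}d\tau-I_U-I_V\,,
\label{eq:cyl}
\end{equation}
where
\begin{multline}
I_U=\frac{1}{24\pi}\int G\{U,\tau\}\,d\tau+\frac{1}{48\pi}\oint\frac{F_U'^2}{F_U}dU\\
+\frac{\pi}{12}\left(\oint\frac{dU}{F_U}\right)^{-1},
\end{multline}
and the last term is zero if $F_U$ vanishes anywhere.

The proof is a free field version of the diffeomorphism argument of~\cite{FH}.
Let $t_U$ be defined like $t_u$, but using the coordinate $U$ in the subtraction.
It is a function on the circle of rays, and
$t_u=(dU/d\tau)^2t_U-\{U,\tau\}/24\pi$ on $\gamma$. By Eq.~\eqref{eq:rho}, we need
only minimise $\oint F_Ut_U\,dU$ and its partner. Put $ds=dU/(F_U+\epsilon)$ and
$S=\oint ds$. Then
\[
\oint(F_U+\epsilon)t_U\,dU=\oint t_s\,ds
-\frac{1}{48\pi}\oint\frac{F_U'^2}{F_U+\epsilon}dU\,.
\]
The oscillator vacuum on the $s$-circle has current two-point function
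$-\pi/(4S^2\sin^2(\pi(\Delta s-i0)/S))$, for which $t_s=-\pi/(12S^2)$. This kernel
annihilates at least one of each pair of modes $e^{\pm2\pi ins/S}$, and differs
from $\partial_s\partial_{s'}W$ by a smooth symmetric function. Positivity of $W$
makes every diagonal Fourier coefficient of the difference nonnegative, so
$\oint t_s\,ds\ge-\pi/(12S)$. Letting $\epsilon\to0$ gives the lower bound in
Eq.~\eqref{eq:cyl}. Conversely, take the oscillator vacua in the two $s$
coordinates, together with a zero mode state whose mean square momentum tends to
zero. In this limit
\begin{multline*}
\oint F_Ut_U\,dU=-\frac{\pi}{12S^2}\oint\frac{F_U\,dU}{(F_U+\epsilon)^2}\\
-\frac{1}{24\pi}\oint F_U\{s,U\}\,dU\,,
\end{multline*}
which tends to the same value as $\epsilon\to0$. (If $F_U$ has a zero, the first
term is $O(1/S)$ and $S\to\infty$.) This proves Eq.~\eqref{eq:cyl}. When no ray
is sampled twice, the formula reduces to $-\cF[G]$. At the other extreme, for a
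static observer on a flat cylinder of circumference $L$ and with $F_U=F_V=1/L$,
it gives the Casimir energy density $-\pi/(6L^2)$.

We may now return to the usual assumption. Suppose that no light ray meets the
sampled segment twice, that $a_0\tau_0+R_0\tau_0^2/4<\log2$, and that
$m\tau_0\le\frac12$. Then Eq.~\eqref{eq:short} applies. Since
$\int G'^2/G\,d\tau\ge4\pi^2/\tau_0^2$, acceleration and curvature alter the flat
massless bound by a fraction of at most $\tau_0^2\sup_\gamma|a^2+R|/(4\pi^2)$,
and the mass can only strengthen it. No reference state, expansion in the
curvature or control of its derivatives is required. Furthermore,
Eq.~\eqref{eq:sharp} shows that the optimal bound in curved spacetime differs
from the optimal inertial bound in Minkowski space, for the same mass, by exactly
$-(a^2+R)/24\pi$ in the limit of short sampling times.

We close with what remains open. For slowly varying $G$ with $m\tau_0\gg1$,
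Eq.~\eqref{eq:long} is much weaker in Minkowski space than the bound
of~\cite{FE}, which tends to zero at large mass. We have not established the
usual assumption in that regime. Nor have we determined whether, for inertial
observers in Minkowski space, the last term of Eq.~\eqref{eq:long} can simply be
omitted. In higher dimensions the energy density is still a sum of squares, and
the freedom to choose how frequencies are separated along the worldline is still
available. However, the modes which minimise the averaged energy are no longer
obtained by reparametrising the curve, and our argument does not determine the
optimal constant there.

\end{document}
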